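\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newcommand\bbR{\mathbb R}
\newcommand\sph{\mathbb S^{n-1}}
\newcommand\Id{\operatorname{Id}}
\newcommand\dCI{\dot{\mathcal C}^{\infty}}
\newcommand\CIc{\mathcal C^{\infty}_c}

\begin{document}
\title[Generalized backscattering at fixed times]
{Generalized backscattering and the Born series at fixed times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melrose and Uhlmann showed that in odd dimensions the generalized
backscattering transform is an entire Fredholm map on a Sobolev space of
compactly supported potentials. We derive their theorem from one convolution
inequality, applied to the Born series with the times between scatterings held
fixed. For $j\ge2$ the $j$th term gains a full derivative and has norm at most
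$C^j/(2j)!$. We also show that the endpoint regularity asserted after
projection onto the range of the linearization depends on the inner product
used to project.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The scattering kernel $\kappa_V(s,\omega,\theta)$ of a potential $V$ on
$\bbR^n$ records the wave sent out in the direction $\omega$, with delay $s$,
in response to a plane pulse travelling in the direction $\theta$. It depends
on $2n-1$ variables, and the problem of recovering $V$ becomes formally
determined when $\omega$ is tied to $\theta$. Here $n\ge3$ is odd and
$\omega=S\theta$, where $S$ is orthogonal and $\Id-S$ is invertible. Ordinary
backscattering is the case $S=-\Id$.

Melrose and Uhlmann \cite{MU} consider potentials supported in the ball
$B(\rho)$. They restrict the data to $|s|\le2\rho$ and apply the projection
$\Pi$ onto the range of the linearization at $V=0$. Their main theorem states
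that the resulting map
\[
\dot H^{\frac{n+1}2}(B(\rho))\ni V\longmapsto
\Pi[\kappa_V(s,S\theta,\theta)]\in\dot H^2([-2\rho,2\rho]\times\sph)
\]
is entire, that its linear term is an isomorphism onto the range of $\Pi$, and
that its higher terms are half a derivative smoother. Their proof interpolates
between two separate estimates. Factorial decay comes from a Volterra argument
in the Lax--Phillips representation, on Sobolev spaces of positive and negative
order, followed by a restriction theorem. Smoothing comes from bounds for the
resolvent at complex frequency.

We obtain both from one estimate. If the times between successive scatterings
are fixed, the $j$th Born term is the delayed \emph{linear} response to an
effective potential. The Fourier transform of this potential is dominated by a
convolution of $j$ copies of $|\hat V|$ (Lemma~\ref{flat}). The times range
over a simplex, which produces the factorial, and one integration by parts in
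time gains a derivative (Proposition~\ref{born}).

For $S=-\Id$, analyticity and generic local uniqueness go back to Eskin and
Ralston \cite{ER} and Stefanov \cite{S}; the time dependent approach is
described in \cite{U}. The closest work after \cite{MU} is that of Melin
\cite{Me} and Belti\c t\u a and Melin \cite{BM}, on a related transform with
$S=-\Id$. In \cite{BM} factorial bounds and a gain of almost one derivative are
proved by Fourier analysis of truncated fundamental solutions of products of
ultrahyperbolic operators. Mero\~no \cite{Mer} obtains such a gain for the
stationary Born approximation in all dimensions, and shows that one derivative
is the most possible. These papers allow rougher potentials than we do. The
expansion in free wave propagators and the push-forward of operator kernels
used below appear in \cite{Me,BM}, and domination by convolutions of $|\hat V|$
appears in \cite{MU}. The simplification comes from dominating before
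integrating in time, when the propagators are just bounded multipliers.

One point in the statement needs care. In \cite{MU} the inner product defining
$\Pi$ is not specified, and the effect of $\Pi$ on regularity is not examined.
We prove the whole statement, including the endpoint $\dot H^{5/2}$, for a
suitable inner product on $H^2$. For the usual one we prove everything except
that endpoint, adapting a variational argument of Savar\'e \cite{Sa}, and we
show in Section~\ref{end} that the endpoint is then false. Analyticity and the
Fredholm property hold for every choice. We do not address global injectivity.

\section{The scattering kernel}

Fix $n$, $S$ and $\rho$ as above and put
\[
m=\tfrac{n+1}2,\qquad Y=\bbR\times\sph,\qquad M=[-2\rho,2\rho]\times\sph.
\]
We write $\|\cdot\|_r$ for the norm of $H^r(\bbR^n)$ or $H^r(Y)$, and
$\dot H^r(F)$ for the subspace of elements supported in the closed set $F$.
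Balls $B(b)$ are closed. The space of potentials is $X=\dot H^m(B(\rho))$, with
norm $\|V\|=\|V\|_m$; its smooth elements form the dense subspace
$\dCI(B(\rho))$. Functions are complex valued, $D=-i\partial$, $\Delta=|D|^2$
and $\hat g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$. Constants are independent of
$j$, of $\epsilon$ and of the potentials.

The Radon transform $Rg(s,\omega)=\int_{x\cdot\omega=s}g$ and its transpose
$R^tf(x)=\int f(x\cdot\omega,\omega)\,d\omega$ satisfy, for compactly supported
$g$,
\[
\widehat{Rg}(\lambda,\omega)=\hat g(\lambda\omega),\qquad
c_nR^tD_s^{n-1}Rg=g,\qquad \Delta R^t=R^tD_s^2,
\]
where $c_n=\frac12(2\pi)^{1-n}$; see \cite{Hel}. Set
\[
T=ic_nD_s^{n-2}R.
\]
Since $n$ is odd, $Tg$ is odd under $(s,\omega)\mapsto(-s,-\omega)$, and so
$R^tT=0$.

For $V\in\dCI(B(\rho))$ let $u(t,x,\theta)$ be the solution of
$(\partial_t^2+\Delta+V)u=0$ which equals $\delta(t-x\cdot\theta)$ for
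$t<-\rho$. The scattering kernel is given by the familiar formula
\begin{equation}\label{kernel}
\kappa_V(s,\omega,\theta)=\delta(s)\delta_\theta(\omega)
+ic_nD_s^{n-2}\int V(x)\,u(s+x\cdot\omega,x,\theta)\,dx.
\end{equation}
The integral is a distribution in $s$ depending smoothly on $(\omega,\theta)$,
and the first term vanishes near $\omega=S\theta$.

We check that this agrees with the definition in \cite{MU}, which is based on
\cite{LP}. There $\kappa_V(t-s,\omega,\theta)$ is the value in $s>\rho$ of the
solution of
\begin{equation}\label{lp}
(D_t+D_s)\alpha=-c_nD_s^{m-1}R(Vw),\qquad w=R^tD_s^{m-2}\alpha,
\end{equation}
with $\alpha=\delta(s-t)\delta_\theta(\omega)$ for $t<-\rho$. By the identities
above,
\[
(D_t^2-\Delta)w=-c_nR^t(D_t-D_s)D_s^{n-2}R(Vw)=Vw,
\]
so $w=(-D_t)^{m-2}u$ by uniqueness. Now integrate \eqref{lp} along the lines on
which $t-s$ is constant. Under this integral $D_s$ may be replaced by $-D_t$,
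and \eqref{kernel} results.

\section{Sobolev estimates}

Differentiating $Rg(s,\theta)=\int\delta(s-x\cdot\theta)g(x)\,dx$ along a
smooth vector field $W$ on the sphere gives the standard identity
\begin{equation}\label{ang}
WTg=-\sum_{l=1}^n(W\theta_l)\,\partial_sT(x_lg).
\end{equation}

\begin{lem}\label{radon}
If $g\in\dot H^{m+\delta}(B(2\rho))$ and $0\le\delta\le1$, then $Tg$ is
supported in $M$ and
\[
\|Tg\|_{2+\delta}\le C\|g\|_{m+\delta},\qquad \|g\|_m\le C\|Tg\|_2.
\]
\end{lem}

\begin{proof}
The statement on supports is clear. Plancherel's theorem in $s$ and polar
coordinates give
\begin{equation}\label{planch}
\|\partial_s^kTg\|_0^2=c\int|\xi|^{n-3+2k}|\hat g(\xi)|^2\,d\xi.
\end{equation}
For $k=2$ the exponent is $2m$, so Poincar\'e's inequality gives the second
bound. By \eqref{ang}, any derivative of $Tg$ of order at most $k$ is a
combination, with coefficients smooth in $\theta$, of terms
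$\partial_s^lT(x^\gamma g)$ with $l,|\gamma|\le k$. Hence \eqref{planch} gives
the first bound for $\delta=0,1$, and for support in any fixed ball. For other
$\delta$, interpolate the map $g\mapsto T(\chi g)$, where $\chi\in\CIc$ equals
$1$ near $B(2\rho)$.
\end{proof}

Let $K$ be an operator with Schwartz kernel $K(x,y)$ supported in
$B(\rho)\times B(\rho)$. Its \emph{effective potential} $K^\flat$ is the
push-forward of the kernel under $(x,y)\mapsto y-S^tx$. Thus $K^\flat$ is
supported in $B(2\rho)$ and, with $e_\xi(y)=e^{-iy\cdot\xi}$,
\begin{equation}\label{flathat}
\widehat{K^\flat}(\xi)=\iint e^{iS\xi\cdot x}K(x,y)e^{-i\xi\cdot y}\,dx\,dy
=\widehat{Ke_\xi}(-S\xi).
\end{equation}

\begin{lem}\label{flat}
If $K=V_1a_1(D)V_2\cdots a_{j-1}(D)V_j$, with $V_l\in X$ and
$a_l\in L^\infty(\bbR^n)$, then
\[
\|K^\flat\|_m\le C^j\prod_l\|a_l\|_{L^\infty}\prod_l\|V_l\|.
\]
\end{lem}

\begin{proof}
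The Fourier transform of $V_je_\xi$ is $\hat V_j(\cdot+\xi)$. On the Fourier
side each $a_l(D)$ multiplies by $a_l$, and each remaining $V_l$ convolves with
$(2\pi)^{-n}\hat V_l$. So \eqref{flathat} gives
\begin{equation}\label{major}
|\widehat{K^\flat}(\xi)|\le\prod_l\|a_l\|_{L^\infty}\cdot
\bigl(|\hat V_1|*\dots*|\hat V_j|\bigr)\bigl((\Id-S)\xi\bigr).
\end{equation}
The convolution is $(2\pi)^{n(j-1)}$ times the Fourier transform of
$\Phi_1\cdots\Phi_j$, where $\hat\Phi_l=|\hat V_l|$ and hence
$\|\Phi_l\|_m=\|V_l\|$. Since $m>n/2$, the space $H^m(\bbR^n)$ is an algebra.
Since $\Id-S$ is invertible, the estimate follows.
\end{proof}

\section{The modified backscattering transform}

Let $\Omega=(\Id-S)B(\rho)$, a solid ellipsoid in $B(2\rho)$, and put
\[
P=T\dot H^m(\Omega)\subset\dot H^2(M)\subset H^2(M).
\]
By Lemma~\ref{radon}, $P$ is closed. Choose an inner product on $H^2(M)$
defining its topology, and let $\Pi$ be the orthogonal projection onto $P$. By
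the \emph{usual} inner product we mean
$\sum_{l\le2}\int\langle\nabla^lv,\nabla^lv'\rangle$, for the product metric.
The modified backscattering transform is
\[
\beta_S(V)=\Pi\bigl[\kappa_V(s,S\theta,\theta)|_M\bigr],\qquad
V\in\dCI(B(\rho)).
\]
The displayed definition in \cite[\S3]{MU} has a further factor
$D_s^{(n-3)/2}$, which is trivial for $n=3$. We treat it as a misprint. It is
absent from the map in their introduction and from their computation of
$\beta_S^1$, and with it the linear term would not map $X$ into $H^2$ for $n>3$.

\begin{theo}[Main Result]
For any choice of inner product, $\beta_S$ extends by continuity to an entire
map
\[
\beta_S:X\longrightarrow P,\qquad
\beta_S(V)=\sum_{j=1}^\infty\beta_S^j(V,\dots,V),
\]
where $\beta^1_S:X\to P$ is a linear isomorphism. For $j\ge2$ we have
$\beta_S^j=\Pi\kappa_S^j$, where $\kappa_S^j$ is symmetric, $j$-linear and
satisfies
\begin{equation}\label{main1}
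\|\kappa_S^j(V_1,\dots,V_j)\|_{H^3(M)}\le\frac{C^j}{(2j)!}\prod_l\|V_l\|.
\end{equation}
The inner product can be chosen so that, for all $j\ge2$, $\beta_S^j$ maps
$X^j$ into $P\cap\dot H^{5/2}(M)$ and
\begin{equation}\label{main2}
\|\beta_S^j(V_1,\dots,V_j)\|_{\frac52-\epsilon}\le
\frac{C^j}{(2j)!}\prod_l\|V_l\|,\qquad 0\le\epsilon\le\tfrac12.
\end{equation}
For the usual inner product and $0<\epsilon\le\frac12$, $\beta_S^j$ maps into
$P\cap\dot H^{\frac52-\epsilon}(M)$ and \eqref{main2} holds with an extra
factor $\epsilon^{-1/2}$.
\end{theo}

The bound stated in \cite{MU} has $(j!)^{2\epsilon}$ in place of $(2j)!$, so it
follows from \eqref{main2}.

We now write down the Born terms. Identifying $V$ with the multiplication
operator, put
\[
\kappa_1(V)=TV^\flat,\qquad V^\flat=|\det(\Id-S)|^{-1}\,V\circ(\Id-S^t)^{-1}.
\]
Let $E(r)=\sin(r|D|)/|D|$ be the free wave propagator. For $j\ge2$ and
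$t\in[0,\infty)^{j-1}$ write $|t|=t_1+\dots+t_{j-1}$ and
\[
K_t=V_1E(t_1)V_2\cdots E(t_{j-1})V_j,\qquad g_t=K_t^\flat.
\]
For each $\xi$, $\hat g_t(\xi)$ is $\mathcal C^1$ in $t$, because $E(r)$ is
strongly $\mathcal C^1$ on $L^2$, with derivative $\cos(r|D|)$. By
\eqref{major} and dominated convergence, $g_t$ is $\mathcal C^1$ with values in
$\dot H^m(B(2\rho))$. Define
\begin{equation}\label{kj}
\kappa_j(V_1,\dots,V_j)=(-1)^{j-1}J[g],\qquad
J[g](s,\theta)=\int_{[0,\infty)^{j-1}}(Tg_t)(s-|t|,\theta)\,dt.
\end{equation}

\begin{prop}\label{born}
For $j\ge2$, $\kappa_j$ vanishes in $s<-2\rho$ and, for each $b>0$,
\[
\|\kappa_j(V_1,\dots,V_j)\|_{H^3(\{s<b\})}\le\frac{C_b^j}{(2j)!}\prod_l\|V_l\|.
\]
\end{prop}

\begin{proof}
Each $Tg_t$ is supported in $|s|\le2\rho$. So $J[g]$ vanishes in $s<-2\rho$,
and only the simplex $|t|\le L=b+2\rho$ contributes to it in $s<b$. By
Lemma~\ref{radon},
\begin{equation}\label{mink}
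\|J[g]\|_{H^2(\{s<b\})}\le C\int_{|t|\le L}\|g_t\|_m\,dt,
\end{equation}
and this holds for any continuous family in $\dot H^m(B(2\rho))$.

Integrate by parts in $t_1$. There is no boundary term, since $E(0)=0$. Using
also \eqref{ang}, we find
\[
\partial_sJ[g]=J[\partial_{t_1}g],\qquad
WJ[g]=-\sum_l(W\theta_l)\,J[x_l\partial_{t_1}g].
\]
Thus \eqref{mink} applies to the first derivatives of $J[g]$ as well. The
symbols of $E(r)$ and $E'(r)$ are bounded by $r$ and $1$, so Lemma~\ref{flat}
gives
\begin{align*}
\|J[g]\|_{H^3(\{s<b\})}
&\le C\int_{|t|\le L}\bigl(\|g_t\|_m+\|\partial_{t_1}g_t\|_m\bigr)\,dt\\
&\le C^j\prod_l\|V_l\|\int_{|t|\le L}(t_1+1)\,t_2\cdots t_{j-1}\,dt.
\end{align*}
The last integral equals $L^{2j-2}/(2j-2)!+L^{2j-3}/(2j-3)!$, which is at most
$C_b^j/(2j)!$.
\end{proof}

\section{Proof of the main result}

We first verify that, for $V\in\dCI(B(\rho))$,
\begin{equation}\label{series}
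\kappa_V(s,S\theta,\theta)=\sum_{j\ge1}\kappa_j(V,\dots,V).
\end{equation}
Take $\varphi\in\CIc(\bbR)$ and put
$\varphi_\tau(x)=\varphi(\tau-x\cdot\theta)$. The convolution $\varphi*u$ in
time is the smooth solution with incident wave $\varphi_\tau$. Hence
$F(\tau)=V(\varphi*u)(\tau)$ vanishes for large negative $\tau$ and satisfies
Duhamel's equation
\[
F(\tau)=V\varphi_\tau-\int_0^\infty VE(r)F(\tau-r)\,dr.
\]
Iteration gives
\[
F(\tau)=V\varphi_\tau+\sum_{j\ge2}(-1)^{j-1}\int K_t\varphi_{\tau-|t|}\,dt.
\]
Indeed $E(r)$ has norm at most $r$ on $L^2$, so by the simplex integral just
computed the remainder tends to zero in $L^2(B(\rho))$, uniformly in $\theta$
and locally uniformly in $\tau$. By \eqref{kernel}, the convolution of the left
side of \eqref{series} with $\varphi$ is
$ic_nD_s^{n-2}\int F(s+x\cdot S\theta,x)\,dx$, and we may insert the series
term by term. For $K=V$ or $K=K_t$, Fourier inversion and \eqref{flathat} give
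\[
\int(K\varphi_{s+x\cdot S\theta})(x)\,dx
=\frac1{2\pi}\int e^{i\lambda s}\hat\varphi(\lambda)
\widehat{K^\flat}(\lambda\theta)\,d\lambda
=(\varphi*RK^\flat)(s,\theta).
\]
So the $j$th term is $\varphi*\kappa_j$. The right side of \eqref{series}
converges locally in $H^2$ by Proposition~\ref{born}, and $\varphi$ is
arbitrary, so \eqref{series} follows.

Since $\Id-S^t=-(\Id-S)S^t$, the map $V\mapsto V^\flat$ is an isomorphism of
$X$ onto $\dot H^m(\Omega)$. By Lemma~\ref{radon}, $\beta_S^1=\kappa_1$ is an
isomorphism of $X$ onto $P$. For $j\ge2$ let $\kappa_S^j$ be the
symmetrization of $\kappa_j|_M$. Proposition~\ref{born} gives \eqref{main1}. As
$\Pi$ is bounded on $H^2(M)$, the series $\sum\beta_S^j(V,\dots,V)$ converges
uniformly on bounded subsets of $X$. By \eqref{series} its sum is the
continuous extension of $\beta_S$, which is therefore entire.

It remains only to carry the regularity in \eqref{main1} through $\Pi$. Let
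$H^k_+\subset H^k(M)$ be the closed subspace of functions which remain of class
$H^k$ when extended by zero to $s<-2\rho$. By Proposition~\ref{born},
$\kappa_S^j$ takes values in $H^3_+$. So each of the last two assertions of the
theorem follows from one of the next two lemmas.

\begin{lem}\label{adapted}
There is an inner product on $H^2(M)$ for which $\Pi$ is bounded from $H^3_+$
to $\dot H^3(M)$.
\end{lem}

\begin{proof}
Any bounded projection $\Pi$ onto $P$ is orthogonal for the equivalent Hilbert
norm $(\|\Pi v\|^2+\|v-\Pi v\|^2)^{1/2}$. Since $P\subset H^2_+$, it suffices
to construct the projection on $H^2_+$ and then compose with any bounded
projection onto $H^2_+$.

Choose a smooth $\phi$ with $\phi(s)+\phi(-s)=1$ and $\phi=0$ for $s\ge\rho$.
For $v\in H^k_+$, $k=2,3$, put
\[
\tilde v(s,\theta)=\phi(s)v(s,\theta)-\phi(-s)v(-s,-\theta)\in\dot H^k(M).
\]
Define $f$ by
$ic_n\lambda^{n-2}\hat f(\lambda\theta)
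=\int e^{-i\lambda s}\tilde v(s,\theta)\,ds$ for $\lambda>0$. As in
\eqref{planch},
\[
\int|\xi|^{n-3}(1+|\xi|^2)^k|\hat f(\xi)|^2\,d\xi\le C\|\tilde v\|_k^2.
\]
Hence $\hat f$ is integrable near $0$, by the Cauchy--Schwarz inequality, and
$f\in H^{m+k-2}(U)$, where $U=\{|x|<3\rho\}$. The smooth bounded domain
$G=U\setminus\Omega$ has a linear extension operator $\mathcal E$ which is
bounded from $H^l(G)$ to $H^l(\bbR^n)$ for every integer $l\ge0$
\cite[Ch.~VI]{St}. The function $g=f-\mathcal E(f|_G)$ on $U$ vanishes on $G$,
so it defines an element of $\dot H^{m+k-2}(\Omega)$. Set $\Pi v=Tg$. All the
steps are bounded, so $\Pi:H^k_+\to P\cap\dot H^k(M)$ is bounded by
Lemma~\ref{radon}. If $v=Tg_0\in P$, then $\tilde v=v$ by oddness, so
$f=g_0=g$ and $\Pi v=v$.
\end{proof}

\begin{lem}\label{usual}
For the usual inner product and $0<\epsilon\le\frac12$, $\Pi$ maps $H^3(M)$
into $\dot H^{\frac52-\epsilon}(M)$ with norm at most $C\epsilon^{-1/2}$.
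\end{lem}

\begin{proof}
Following the idea of \cite{Sa}, we compare the projection with its
deformations. Extend $v\in H^3(M)$ boundedly to $Y$, with support in
$|s|\le3\rho$, and assume $\|v\|_3=1$. Elements of $P$ vanish outside $M$, so
$p=\Pi v=Tg$ is also the orthogonal projection of $v$ onto $P$ in $H^2(Y)$.

Choose $a>0$ with $B(a)\subset\Omega$. For $0<h\le1$ and $|z|\le ah$ put
\[
g_{h,z}(x)=(1+h)\,g((1+h)x-z),\qquad
\Psi(s,\theta)=((1+h)s-z\cdot\theta,\theta).
\]
By convexity $g_{h,z}$ is supported in $\Omega$, and a change of variables
gives $p\circ\Psi=Tg_{h,z}\in P$. The chain rule shows that composition with
$\Psi$ has norm at most $1+Ch$ on $H^2(Y)$. Integrating $\partial_sv$ from $s$
to $(1+h)s-z\cdot\theta$ shows that $\|v\circ\Psi-v\|_2\le Ch$. Therefore
\[
\|v-p\circ\Psi\|_2\le\|(v-p)\circ\Psi\|_2+Ch\le\|v-p\|_2+Ch,
\]
and by Pythagoras' theorem
\[
\|p\circ\Psi-p\|_2^2=\|v-p\circ\Psi\|_2^2-\|v-p\|_2^2\le Ch.
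\]
Lemma~\ref{radon} now gives $\|g_{h,z}-g\|_m^2\le Ch$. Comparing $g_{h,z}$ with
$g_{h,0}$ for $h=|z|/a$, and undoing the dilation, we get
\[
\|g(\cdot-z)-g\|_m^2\le C|z|,\qquad |z|\le a.
\]
Multiply by $|z|^{-n-1+2\epsilon}$ and integrate. By scaling,
\[
\int_{|z|\le a}|e^{-iz\cdot\xi}-1|^2|z|^{-n-1+2\epsilon}\,dz
\ge c|\xi|^{1-2\epsilon},\qquad|\xi|\ge1,
\]
so $\|g\|^2_{m+\frac12-\epsilon}\le C/\epsilon$. Now apply Lemma~\ref{radon}.
\end{proof}

This completes the proof of the theorem.

\section{The endpoint}\label{end}

The case $\epsilon=0$ cannot be added to the last sentence of the theorem.

\begin{prop}
Let $n=3$ and $S=-\Id$, and use the usual inner product. Then there is a radial
$V\in\dCI(B(\rho))$ with $\beta_S^2(V,V)\notin\dot H^{5/2}(M)$.
\end{prop}

\begin{proof}
Suppose there is none. For radial $V\in\dCI(B(\rho))$, $f=\kappa_2(V,V)$
depends on $s$ alone. By Proposition~\ref{born} it is $\mathcal C^2$ and
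vanishes to the left of $-2\rho$. Since $\Pi$ commutes with rotations,
$p=\Pi f$ is a function of $s$, and it is odd because it lies in $P$.

For radial $g$ we have $\partial_sRg=-2\pi s\,g(|s|)$, so $P$ contains every
odd element of $\CIc(-2\rho,2\rho)$. Hence the odd function
$q(s)=\frac12(f(s)-f(-s))-p(s)$ is orthogonal in $H^2$ to all test functions on
this interval, that is, $q''''-q''+q=0$. The odd solutions form a space of
dimension two. So there is $(a_0,a_1,a_2)\ne0$, independent of $V$, with
$\sum a_lq^{(l)}(2\rho)=0$. Now $p$ is $\mathcal C^2$ on $[-2\rho,2\rho]$ and
its extension by zero lies in $H^{5/2}$. A function in $H^{1/2}(\bbR)$ cannot
have a jump, so $p$, $p'$ and $p''$ vanish at $2\rho$. Thus
\begin{equation}\label{rel}
a_0f(2\rho)+a_1f'(2\rho)+a_2f''(2\rho)=0.
\end{equation}

The kernel of $E(r)$ is $\delta(r-|x-y|)/(4\pi|x-y|)$. By \eqref{kj}, $f$ is a
nonzero multiple of the derivative of the push-forward of the measure
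\[
|x-y|^{-1}V(x)V(y)\,dx\,dy\quad\text{under}\quad
(x,y)\mapsto|x-y|+(x+y)\cdot\theta.
\]
Take $V>0$ in $|x|<\rho$. Then $f$ has compact support, with largest point
$2\sqrt2\rho$. Replacing $V$ by $V(r\,\cdot)$, $r\ge1$, replaces $f$ by a
nonzero multiple of $f(r\,\cdot)$. So \eqref{rel} gives
$\sum a_l(s/2\rho)^lf^{(l)}(s)=0$ for all $s\ge2\rho$. By uniqueness for this
differential equation, and compactness of the support, $f$ vanishes for
$s\ge2\rho$. This is a contradiction.
\end{proof}

\section{The Fredholm property}

The application made in \cite{MU} needs only \eqref{main1}.

\begin{cor}
For any choice of inner product, the derivative of
$(\beta_S^1)^{-1}\beta_S:X\to X$ at each point is a compact perturbation of the
identity. The map $\beta_S$ is a local isomorphism onto an open subset of $P$
near each point of an open dense subset of $X$.
\end{cor}

\begin{proof}
The derivative at $V$ is
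$\Id+(\beta_S^1)^{-1}\Pi\sum_{j\ge2}j\kappa_S^j(V,\dots,V,\cdot)$. By
\eqref{main1} the sum is bounded from $X$ to $H^3(M)$, which embeds compactly
in $H^2(M)$. The derivative at $zV$ is entire in $z$ and is the identity at
$z=0$. By the analytic Fredholm theorem it is invertible outside a discrete set
of $z$. The inverse function theorem completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} I. Belti\c t\u a and A. Melin, \emph{Local smoothing for the
backscattering transform}, Comm. Partial Differential Equations \textbf{34}
(2009); arXiv:0712.3865.

\bibitem{ER} G. Eskin and J. Ralston, \emph{The inverse backscattering problem
in three dimensions}, Comm. Math. Phys. \textbf{124} (1989), 169--215.

\bibitem{Hel} S. Helgason, \emph{The Radon transform}, 2nd ed., Birkh\"auser,
Boston, 1999.

\bibitem{LP} P. D. Lax and R. S. Phillips, \emph{Scattering theory}, Academic
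Press, New York, 1967.

\bibitem{Me} A. Melin, \emph{Smoothness of higher order terms in a
backscattering transformation}, RIMS K\^oky\^uroku \textbf{1315} (2003).

\bibitem{MU} R. Melrose and G. Uhlmann, \emph{Generalized backscattering and
the Lax--Phillips transform}, Serdica Math. J. \textbf{34} (2008);
arXiv:0712.4236.

\bibitem{Mer} C. J. Mero\~no, \emph{Recovery of the singularities of a
potential from backscattering data in general dimension}, arXiv:1709.00748.

\bibitem{Sa} G. Savar\'e, \emph{Regularity results for elliptic equations in
Lipschitz domains}, J. Funct. Anal. \textbf{152} (1998), 176--201.

\bibitem{S} P. Stefanov, \emph{Generic uniqueness for two inverse problems in
potential scattering}, Comm. Partial Differential Equations \textbf{17} (1992),
55--68.

\bibitem{St} E. M. Stein, \emph{Singular integrals and differentiability
properties of functions}, Princeton University Press, 1970.

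\bibitem{U} G. Uhlmann, \emph{A time-dependent approach to the inverse
backscattering problem}, Inverse Problems \textbf{17} (2001), 703--716.

\end{thebibliography}
\end{document}
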